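# Recovery of quantum sensitivity under three-body loss in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-body loss is thought to confine quantum enhanced sensing with phonons in Bose-Einstein condensates (BECs) to very short times. We determine the best sensitivity allowed by the nonlinear many-body master equation when the probe state and the control are arbitrary. With $n$ phonons and sensing time $T$, the optimal quantum Fisher information for a quadratic signal is $4\zeta^2n^2T^2$ to leading order, however long $T$ is, and we give $\zeta$ for any trap. For a single mode, squeezing signals lose nothing, and frequency shifts lose only a factor $1+k^2\xi^2$ in accuracy. The optimum is reached with a code that corrects three-body loss exactly. We also find the optimal sensitivity to an external potential, including the exact fraction of the lossless value that survives in a large lattice. Attaining these limits requires ideal fast control.

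## I. Introduction

Collective excitations of BECs have been proposed as probes of weak fields, in particular gravitational ones [1,2]. Such proposals draw on non-classical phonon states, so their value depends on how long these states remain useful.

Rätzel and Schützhold [3] studied this question for three-body loss, which persists at zero temperature. They linearized the loss, made a rotating-wave approximation and followed squeezed Gaussian states. For a mode with $n$ phonons, they found that Heisenberg scaling is lost after a time of order $1/(n\gamma^+)$. The noise rate $\gamma^+$ exceeds the bare damping rate $\gamma$ and grows at long wavelengths.

General bounds for Markovian noise [4–6] strengthen this conclusion. The rotating-wave equation of Ref. [3] is that of an oscillator in a thermal bath. For that system, Górecki *et al.* [7] showed that the quantum Fisher information $F$ of every protocol grows at most linearly in time, with $F\lesssim4nT/\gamma^+$ for a frequency shift.

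Error correction is known to restore $T^2$ growth when the signal lies outside the span of the noise operators [4,5]. Ref. [7] noted that this is the case for a squeezing signal under pure linear loss, and gave a cat-code protocol with $F\propto n^2T$. Bounds for many-body loss have been worked out for two-mode interferometers [8]. To our knowledge, the optimal sensitivity of a phonon sensor under three-body loss has remained unknown.

In this work, we derive matching upper and lower bounds on that sensitivity without the Gaussian, Bogoliubov or rotating-wave approximations. Heisenberg scaling survives, and for frequency shifts it exceeds the limit of Refs. [3,7] by the unbounded factor $\zeta^2n\gamma^+T$.

We use several earlier ideas. The upper bound builds on Refs. [4,6], and the construction of codes by duality follows Ref. [5]. Matching the moments of superposed coherent states is the principle of cat and spherical codes [9,10]. A sensing cycle with resets appears in Ref. [11], and Ref. [12] shows that control can evade limits derived under the secular approximation. The exact code for nonlinear loss and the many-body optima, Eqs. (13) and (23), are new.

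## II. Three-body loss

We start from the master equation of Ref. [3] ($\hbar=1$),

$$\frac{d\varrho}{dt}=-i[H_0+\theta G,\varrho]+\Gamma\int d^3r\,\mathcal D[\Psi^3(\mathbf r)]\varrho ,\tag{1}$$

where $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$. The parameter $\theta$ is to be estimated near zero, and $G$ is the signal. The Hamiltonian $H_0$ conserves the atom number and contains the kinetic energy, the trap and the interactions.

To regularize the contact terms, we divide the gas into $M$ cells of volume $v$, with annihilation operators $c_j=\sqrt v\,\Psi(\mathbf r_j)$. The dissipator becomes $(\Gamma/v^2)\sum_j\mathcal D[c_j^3]$. The same model describes atoms in an optical lattice [13].

### A. Mean-field split

We write $c_j=\varphi_j+\chi_j$ with condensate amplitudes $\varphi_j>0$. The density is $\rho_j=\varphi_j^2/v$, and $N=\sum_j\varphi_j^2$. Instead of truncating the expansion in $\chi_j$, we define

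$$\ell_j=\frac{c_j^3-\varphi_j^3}{3\varphi_j^2}=\chi_j+\frac{\chi_j^2}{\varphi_j}+\frac{\chi_j^3}{3\varphi_j^2}.\tag{2}$$

Adding a constant to a jump operator only changes the Hamiltonian. Hence Eq. (1) is exactly equivalent to

$$\frac{d\varrho}{dt}=-i[H+\theta G,\varrho]+\sum_j\gamma_j\mathcal D[\ell_j]\varrho,\qquad\gamma_j=9\Gamma\rho_j^2,\tag{3}$$

with $H$ independent of $\theta$. The linearized theory has $\chi_j$ in place of $\ell_j$.

### B. Phonon modes

The quasi-particle operators $b_I$, $I=1,\dots,M$, are related to the $\chi_j$ by a Bogoliubov transformation. Any fixed choice may be made for the condensate mode. We write $b_I=z_{2I-1}+iz_{2I}$ and use the same symbol for a classical vector $z\in\mathbb R^{2M}$. Each $\chi_j(z)$ is then a real-linear function, and the phonon number $\mathcal N=\sum_Ib_I^\dagger b_I$ corresponds to $|z|^2$.

Up to a constant, the signal has the form

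$$G=\sum_j\big(f_j^*\chi_j+f_j\chi_j^\dagger\big)+G_2+G_3 .\tag{4}$$

Here $f_j=O(\sqrt N)$ and $G_2$ is quadratic. The part $G_3$ contains normal-ordered terms of degree $d=3,4$ with coefficients $O(N^{1-d/2})$. This covers external potentials, changes of the interaction strength, and the three schemes of Ref. [3].

## III. Decoherence and control

A protocol starts from any state of the gas and a noiseless ancilla. It may interrupt the evolution with arbitrary $\theta$-independent operations, including measurements and feedback [4,5]. The ancilla does not feel the signal. It may contain an atom reservoir that serves as a phase reference and replaces lost atoms. The final quantum Fisher information $F$ bounds the accuracy through $(\Delta\theta)^2\ge1/F$.

We limit the number of excitations by requiring, at all times and for $\theta=0$,

$$\langle\mathcal N^2\rangle\le n^2,\qquad\langle\mathcal N^6\rangle\le(Bn)^6 .\tag{5}$$

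The second moment is needed because the mean does not bound the variance of a quadratic signal. The last condition excludes rare components in which the condensate is destroyed. Any sufficiently large constant $B$ gives the same leading-order results. We write $F_*$ for the supremum of $F$ over all these protocols.

### A. Upper bound

Split the signal as $G=S+W$, where

$$S=\text{const}+\sum_j\big(s_j^*\ell_j+s_j\ell_j^\dagger\big)+\sum_{jk}\ell_j^\dagger h_{jk}\ell_k\tag{6}$$

with complex $s_j$ and Hermitian $h$. Then every protocol obeys (Appendix A)

$$\sqrt F\le2\int_0^T\!\Delta W\,dt+\Big(4\int_0^T\sum_j\langle A_j^\dagger A_j\rangle\,dt\Big)^{1/2},\qquad A_j=\frac{s_j+\sum_kh_{jk}\ell_k}{\sqrt{\gamma_j}} .\tag{7}$$

### B. Error correction

Let one part of the ancilla be a pointer with a real coordinate $x$. To each $x$ we assign a state $|\Phi_x\rangle$ of the gas and the remaining ancilla. Suppose that

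$$\langle\ell_j\rangle_x=\mu_j+xw_j,\qquad\langle\ell_j^\dagger\ell_k\rangle_x-\langle\ell_j\rangle_x^*\langle\ell_k\rangle_x\ \text{ is independent of }x .\tag{8}$$

Fast control can then keep the gas in $|\Phi_x\rangle$, conditioned on $x$. To first order in $\theta$, the pointer evolves as (Appendix B)

$$\varrho(x,x')\to\varrho(x,x')\exp\Big[-i\theta T\big(\langle G\rangle_x-\langle G\rangle_{x'}\big)-\frac T2(x-x')^2\sum_j\gamma_j|w_j|^2\Big].\tag{9}$$

For $x=\pm1$ and $w_j=0$, Eq. (8) is the Knill-Laflamme condition [14], and the loss causes no decoherence.

### C. An exact code

The difficulty is to satisfy Eq. (8) for all the nonlinear operators $\ell_j$ at once. For this purpose, let $|z\rangle$ be the coherent state of the atoms with amplitudes

$$\langle c_j\rangle=\big[\varphi_j^3+3\varphi_j^2\chi_j(z)\big]^{1/3},\qquad\text{so that}\qquad\ell_j|z\rangle=\chi_j(z)|z\rangle .\tag{10}$$

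We take the root closest to $\varphi_j$. The eigenvalue equation is exact for every cell size. On these states, three-body loss therefore acts through eigenvalues that are linear in $z$.

Now take two finite ensembles of vectors $z$ with zero mean and equal averages of $\chi_j^*(z)\chi_k(z)$. For each ensemble, superpose the states $|z\rangle$, tagged with orthogonal ancilla labels. The two resulting states satisfy Eq. (8) exactly, with $w_j=0$. The averages of $\chi_j\chi_k$ are unconstrained, and they carry the signal.

## IV. Parameter estimation

Because of the cube root, the linear part of the signal also contributes at second order in $z$. The relevant quadratic form is

$$Q(z)=G_2(z)-2\,\mathrm{Re}\sum_j\frac{f_j^*\chi_j(z)^2}{\varphi_j}.\tag{11}$$

We define

$$\zeta=\min_{h=h^\dagger}\ \max_{|z|=1}\Big|Q(z)-\sum_{jk}\chi_j^*(z)h_{jk}\chi_k(z)\Big|,\qquad R=4\sum_j\frac{|f_j|^2}{\gamma_j}.\tag{12}$$

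Thus $\zeta$ is the distance from $Q$ to the forms that conserve the number of atoms. It is positive exactly when $Q$ contains pair terms $\chi_j\chi_k$.

Our main result is the following. Fix $M$, $B$, the Bogoliubov transformation, the rates $\gamma_j$, and the $N$-independent coefficients of the condensate and the signal ($\varphi_j/\sqrt N$, $f_j/\sqrt N$, and so on). Then there is a constant $C$ such that, for all $T>0$ and $1\le n\le N$,

$$\boxed{\ \max\Big\{2nT(\zeta-\delta),\ (1-\delta)\sqrt{RT}\Big\}\le\sqrt{F_*}\le2nT(\zeta+\delta)+\sqrt{RT}\ }\tag{13}$$

with

$$\delta=C\Big(\frac1n+\sqrt{\frac nN}+\frac1{\sqrt{n\gamma T}}\Big),\qquad\gamma=\min_j\gamma_j .\tag{14}$$

The proof is in Appendix C. For signals that vary continuously in time, $\zeta T$ and $RT$ become time integrals.

The error $\delta$ is small when $1\ll n\ll N$ and $n\gamma T\gg1$, that is, long after the decay found in Ref. [3]. In this regime, Eq. (13) is sharp whenever one of its two terms dominates. In particular, for every signal with $f_j=0$ and $\zeta>0$,

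$$F_*\simeq4\zeta^2n^2T^2 .\tag{15}$$

## V. Single-mode case

Consider a standing wave with wave number $k$ in a homogeneous condensate with healing length $\xi$. Its phononic and atomic operators are [3]

$$b=z_1+iz_2,\qquad a=\sigma^{-1}z_1+i\sigma z_2,\qquad\sigma^4=1+\frac2{k^2\xi^2}.\tag{16}$$

With $\sigma_\pm=(\sigma^2\pm\sigma^{-2})/2$, the noise rate of Ref. [3] is $\gamma^+=\sigma_+\gamma$.

Take the signal $G=g_0b^\dagger b+(g_2^*b^2+g_2b^{\dagger2})/2$. On the circle $b=e^{i\vartheta}$, we have $Q=g_0+\mathrm{Re}(g_2e^{-2i\vartheta})$ and $|a|^2=\sigma_+-\sigma_-\cos2\vartheta$. Restricting $z$ to this circle shows that entries of $h$ involving other modes cannot lower $\zeta$. Since $\sigma_+>\sigma_-$, the minimum is at $h=g_0/\sigma_+$:

$$\zeta=\min_h\big(|g_0-h\sigma_+|+|g_2+h\sigma_-|\big)=\Big|g_2+\frac{g_0}{1+k^2\xi^2}\Big| .\tag{17}$$

### A. Displacement scheme

An external potential gives $G=\sum_jV_jc_j^\dagger c_j$ and $f_j=V_j\varphi_j$. In any trap, Eq. (13) yields

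$$F_*\simeq RT=\frac{4T}{9\Gamma}\int d^3r\,\frac{V^2(\mathbf r)}{\rho(\mathbf r)}\tag{18}$$

if $\delta\ll1$ and $n^2\gamma T\ll N$. This rate does not depend on the healing length.

For comparison, let the potential drive one mode at resonance, with linear part $V_0\sqrt N(a+a^\dagger)\cos\omega t$. The time average of $R$ is $2V_0^2N/\gamma$. The rotating-wave equation allows at most $V_0^2N/(\sigma^2\gamma^+)$ for any protocol [7]. The true limit is thus larger by the factor $2+2/(k\xi)^2$.

Moreover, $Q$ contains pair terms for every nonzero potential. For $n^2\gamma T\gg N$, the Heisenberg scaling (15) therefore takes over. This effect comes from the nonlinearity of the loss.

### B. Rotation scheme

For a frequency shift, $G=b^\dagger b$, we obtain

$$F_*\simeq\frac{4n^2T^2}{(1+k^2\xi^2)^2}.\tag{19}$$

The optimal code is simple. Its two words are cat states with the atomic amplitudes

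$$a=\pm\alpha\qquad\text{and}\qquad a=\pm i\alpha,\qquad\alpha^2\simeq n,\tag{20}$$

dressed according to Eq. (10). Their weights are $1/(1+\sigma^4)$ and $\sigma^4/(1+\sigma^4)$.

The two words lose atoms at the same rate, so the environment cannot tell them apart. However, they contain $\sigma^2\alpha^2$ and $\alpha^2/\sigma^2$ phonons, respectively, so the signal can. The Bogoliubov mixing that amplifies the noise in Ref. [3] is what makes the protection possible.

### C. Squeezing scheme

For $g_0=0$, Eq. (17) gives

$$F_*\simeq4|g_2|^2n^2T^2\tag{21}$$

for every wave number and squeezing direction. To leading order, this equals the upper bound without any loss, which follows from Eq. (7) with $S=0$.

### D. Heisenberg limit

In the linearized theory, the upper bound is explicit and involves only the phonons in the sensing mode. Choose $h=g_0/\sigma_+$ in Eq. (7), and use $\langle a^\dagger a\rangle\le\sigma_+(2n+1)$ and Eq. (C1) for one mode. This gives

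$$\sqrt F\le2\zeta\big(n+\tfrac72\big)T+2|g_0|\sqrt{(2n+1)T/\gamma^+}.\tag{22}$$

The second term has the scale of the previous limit, and the first term is absent from it. The reason is that the rotating-wave approximation replaces the single jump operator $a$ by two, $b$ and $b^\dagger$, whose products span all quadratic signals. That replacement is accurate for freely oscillating phonons, but it fails under control faster than the phonon period. Linear growth remains unavoidable in the linearized theory when $\zeta=0$, for example for $G=a^\dagger a$.

The linearized dissipator also describes an oscillator in a squeezed vacuum reservoir with squeezing parameter $s=\ln\sigma$. Jarzyna and Zwierz [15] asked whether error correction can preserve Heisenberg scaling at finite reservoir squeezing. For a pure reservoir, the code (20) and the bound (22) show that it can, with optimum $4n^2T^2\tanh^2(2s)$.

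## VI. Thermodynamic limit

So far, the number of cells was fixed. We now let $M\to\infty$ at a fixed filling $\nu=\varphi_j^2$, as in a large optical lattice. We take $b_j=\chi_j$, so that $\mathcal N$ counts the atoms outside the coherent condensate. The signal is a bounded potential with $\mathcal V^2=\sum_jV_j^2\propto M$.

Without loss, the optimum for large $n$ is $F_0=16\nu n\mathcal V^2T^2$, which includes the full gain from squeezing. With loss, we show in Appendix D that, for $n>2$, every limit point of $F_*/F_0$ satisfies

$$\sqrt{\eta\Big(1-\frac2n\Big)}\le\sqrt{\frac{F_*}{F_0}}\le\sqrt{\eta\Big(1+\frac3n\Big)}+\frac1{2\sqrt{n\gamma T}},\qquad\eta=\frac{9\nu+2}{(3\nu+1)(3\nu+2)} .\tag{23}$$

For large $n$, the fraction $\eta$ of the lossless information thus survives for arbitrarily long times. The linearized theory would give $F_*/F_0\to0$ as $T\to\infty$, so it fails here even though the depletion $n/N$ vanishes. The protecting states add pair and triple excitations that cancel the loss amplitude of a density modulation.

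Equation (23) also shows that the constant in the upper bound (13) must depend on the spatial resolution.

## VII. Experimental Parameters

We evaluate the leading-order formulas for the ytterbium example of Ref. [3]. It has density $10^{13}\,\mathrm{cm^{-3}}$, $k=10\pi/(300\,\mu\mathrm m)$, a scattering length of about 250 Bohr radii, and $\gamma\approx1.2\times10^{-3}\,\mathrm{s^{-1}}$. Hence $k\xi\approx0.06$ and $\gamma^+\approx0.015\,\mathrm{s^{-1}}$. A squeezed vacuum with $r=5$ has a root-mean-square phonon number $n\approx10^4$, and its sensitivity starts to decay after about $3\,$ms.

For a frequency shift, $\zeta\approx0.997$. With the same $n$ and $T=10\,$s, Eq. (19) exceeds $4nT/\gamma^+$ by a factor of about 1500, or about 40 in accuracy. For a resonant potential, the limiting rate rises by a factor of about 600.

The required control is demanding. As a rough estimate, consider the linearized theory with $H$ compensated. The code (20) fails when two atoms leave the mode within one correction cycle of length $\tau$. This suggests $(\gamma n)^2\tau T\ll1$, or $\tau$ well below a millisecond.

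## VIII. Conclusions and Discussions

Three-body loss does not by itself rule out Heisenberg-limited phonon sensing. The loss operators act linearly on the coherent states (10), which leads to an exact code, and the bound (7) shows that this code is asymptotically optimal. The rapid decay found in Ref. [3] remains the correct description of freely evolving squeezed states.

Our lower bounds concern local estimation with instantaneous, error-free operations and no other Markovian noise. They also use an atomic phase reference, which can matter for the correctability of many-body loss [8]. We have not proposed an experimental implementation. For potentials in the crossover $n^2\gamma T\sim N$, Eq. (13) determines the optimal accuracy only within a factor of two.

## Appendix A: Upper bound on the Fisher information

Let $\varrho'=\partial_\theta\varrho$ at $\theta=0$. It is linear in $G$, whereas $\varrho$ does not depend on $G$. Hence $\varrho'=\varrho'_W+\varrho'_S$. At fixed $\varrho$, the quantity $\sqrt F$ is a norm on $\varrho'$, and it does not increase under quantum channels. We can therefore bound the two parts separately.

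The part $\varrho'_W$ is a time integral of terms $-i[W,\varrho(t)]$, each propagated by a channel. Each term has norm at most $2\Delta W$. This gives the first contribution to Eq. (7).

The second contribution is the known bound for a signal of the form (6), namely $F\le4\int\sum_j\langle A_j^\dagger A_j\rangle dt$ [4,6,7]. We recall its derivation. Define $\Lambda$ by $\varrho'_S=\frac12\{\Lambda,\varrho\}$. The expression $F=2\,\mathrm{Tr}\,\varrho'_S\Lambda-\mathrm{Tr}\,\varrho\Lambda^2$ is stationary in $\Lambda$. With $J_j=\sqrt{\gamma_j}[\ell_j,\Lambda]$, we have $[S,\Lambda]=\sum_j(A_j^\dagger J_j-J_j^\dagger A_j)$, and Eq. (3) gives

$$\frac{dF}{dt}=2i\langle[S,\Lambda]\rangle-\sum_j\langle J_j^\dagger J_j\rangle=\sum_j\Big\langle4A_j^\dagger A_j-(J_j+2iA_j)^\dagger(J_j+2iA_j)\Big\rangle .$$

Dropping the negative term and integrating completes the proof, since control operations cannot increase $F$.

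## Appendix B: Time evolution of the pointer

By Eq. (8), the vectors $\Phi_x$ and $(\ell_j-\langle\ell_j\rangle_x)\Phi_x$ have a Gram matrix that is independent of $x$. Hence there are unitaries $U_x$ that map them to fixed vectors $\Phi$ and $e_j$, with $e_j\perp\Phi$.

After each interval $\tau$, we apply $U_x$ controlled by the pointer, reset everything except the pointer to $\Phi$, and apply the controlled $U_x^\dagger$. One cycle multiplies $\varrho(x,x')$ by

$$m=\mathrm{Tr}\big[U_x\,e^{\tau\mathcal L}\big(|\Phi_x\rangle\langle\Phi_{x'}|\big)\,U_{x'}^\dagger\big],$$

where $\mathcal L$ is the generator in Eq. (3).

An operator acting only from the left contributes its expectation value in $\Phi_x$, and one acting only from the right contributes its value in $\Phi_{x'}$. The jump term contributes $\langle\ell_j\rangle_{x'}^*\langle\ell_j\rangle_x+\|e_j\|^2$. The term $\|e_j\|^2$ cancels against the anticommutator, which leaves

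$$m=1-i\tau\big[E_x-E_{x'}+\theta(\langle G\rangle_x-\langle G\rangle_{x'})\big]-\frac\tau2(x-x')^2\sum_j\gamma_j|w_j|^2+O(\tau^2).$$

Here $E_x=\langle H\rangle_x-x\,\mathrm{Im}\sum_j\gamma_j\mu_j^*w_j$ is a known phase rate, which we undo on the pointer.

All states used below have finite moments of the atom number, and at $\theta=0$ Eq. (1) never increases that number. The remainders in $m$ and $\partial_\theta m$ are therefore $O(\tau^2)$, uniformly for bounded $x$. For the same reason, the moments of $\mathcal N$ change by $O(\tau)$ during a cycle. Strict inequalities in Eq. (5) thus hold at all times if $\tau$ is small.

Taking $T/\tau\to\infty$ cycles gives Eq. (9). Finally, $F$ is the supremum of $2\,\mathrm{Tr}\,\varrho'X-\mathrm{Tr}\,\varrho X^2$ over Hermitian $X$ of finite rank, so it is lower semicontinuous. The information in the limiting state is thus a lower bound on $F_*$.

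For two words with weights $p_\pm$ and $w_j=0$, the limiting state is pure, and

$$\sqrt F=2T\sqrt{p_+p_-}\,\big|\langle G\rangle_+-\langle G\rangle_-\big|.\tag{B1}$$

## Appendix C: Optimal sensitivity at fixed resolution

### 1. Upper bound

Let $W_2$ be a symmetrically ordered quadratic operator whose classical form obeys $|W_2(z)|\le\zeta|z|^2$. Diagonalizing this form gives $\pm W_2\le\zeta K$, where $K=\mathcal N+M/2$. Hence $W_2=K^{1/2}YK^{1/2}$ with $\|Y\|\le\zeta$.

The parts $Y_\pm$ of $Y$ that change $\mathcal N$ by $\pm2$ are phase averages of $Y$, so $\|Y_\pm\|\le\zeta$. Moreover,

$$W_2-YK=Y_+\big(\sqrt{K(K+2)}-K\big)+Y_-\big(\sqrt{K(K-2)}-K\big),$$

where $Y_-$ acts only on $\mathcal N\ge2$. The two brackets are bounded in magnitude by 1 and 2. It follows that

$$\Delta W_2\le\zeta\,(n+M/2+3).\tag{C1}$$

In Eq. (6), choose $s_j=f_j$ and the minimizer $h$ of Eq. (12). By Eq. (2), $W=G-S$ is then the sum of a constant, an operator $W_2$ as above, and monomials of degree $3\le d\le6$ with coefficients $O(N^{1-d/2})$.

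By Eq. (5), each monomial has a root-mean-square value $O(n^{d/2})$. For $n\le N$, this gives

$$\Delta W\le\zeta n+O\big(1+n\sqrt{n/N}\big).$$

Similarly, $\langle\ell_k^\dagger\ell_k\rangle=O(n)$. By the triangle inequality, the last term of Eq. (7) is at most $\sqrt{RT}+O(\sqrt{nT/\gamma})$. Adding the two terms proves the upper bound in Eq. (13).

### 2. Heisenberg term

For the lower bounds we may assume that $n$ is large and $n/N$ is small, since otherwise a large $C$ makes them trivial. We also assume $\zeta>0$.

Identify quadratic forms with real symmetric matrices. Then $\zeta$ is the operator-norm distance from $Q$ to the subspace of forms $\chi^*h\chi$. By duality with the trace norm, there is a symmetric matrix $Z$, orthogonal to this subspace, with $\mathrm{Tr}|Z|=1$ and $\mathrm{Tr}\,ZQ=\zeta$.

Split $Z=Z_+-Z_-$ into its positive and negative parts, with traces $t_\pm$, so that $t_++t_-=1$. The form $\sum_j|\chi_j|^2$ is positive definite and orthogonal to $Z$. If $\kappa$ is its condition number, then $\kappa^{-1}\le t_+/t_-\le\kappa$.

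Set $u=n'/\sqrt{t_+t_-}$, with $n'$ fixed below. For each unit eigenvector $e$ of $Z_+$ with eigenvalue $\lambda>0$, give each of the two points $z=\pm\sqrt{ut_+}\,e$ the probability $\lambda/(2t_+)$. Build a second ensemble from $Z_-$ in the same way.

These ensembles have zero mean and second moments $uZ_\pm$. They therefore have equal averages of $\chi_j^*\chi_k$, and Sec. III C turns them into an exact code. We choose the weights $p_\pm=t_\mp$. The overall mean of $|z|^4$ is then $u^2t_+t_-=n'^2$, and every point has $|z|^2\le\sqrt\kappa\,n'$.

Expanding Eq. (10) gives

$$\langle z|\chi_j|z\rangle=\chi_j(z)-\chi_j(z)^2/\varphi_j+O(n^{3/2}/N).\tag{C2}$$

Since $|z\rangle$ is a Gaussian state with fixed covariance,

$$\langle z|\mathcal N^p|z\rangle=|z|^{2p}\big[1+O(1/n+\sqrt{n/N})\big].$$

Equation (5) thus holds strictly for $B\ge2\sqrt\kappa$ and a suitable $n'=n[1-O(1/n+\sqrt{n/N})]$.

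Inserting Eq. (C2) into Eq. (4), we find

$$\langle z|G|z\rangle=\text{const}+2\,\mathrm{Re}\sum_jf_j^*\chi_j(z)+Q(z)+O\big(n\sqrt{n/N}\big).$$

The linear term averages to zero in both ensembles. Hence $\langle G\rangle_+-\langle G\rangle_-=u\zeta+O(n\sqrt{n/N})$, and Eq. (B1) gives $\sqrt{F_*}\ge2nT(\zeta-\delta)$.

### 3. Linear term

For $f\ne0$, use a continuous pointer with wave function $\cos(\pi x/2)$ on $[-1,1]$. Let $\Phi_x$ be the state (10) with

$$\chi_j(z)=xw_j,\qquad w_j=\lambda f_j/\gamma_j .$$

Choose $\lambda>0$ such that $|z|^2=n/2$ at $x=1$. Equations (5) and (8) then hold, with zero covariance in the latter. Also, $\lambda R$ is of order $\sqrt{nN}$ and $\lambda^2R$ is of order $\gamma n$.

We have $\partial_x\langle G\rangle_x=\lambda R/2+O(n)$ and $\sum_j\gamma_j|w_j|^2=\lambda^2R/4$. By Eq. (9), the mean pointer momentum shifts by $-\theta T[\lambda R/2+O(n)]$, and its variance is $(\pi^2+\lambda^2RT)/4$. Measuring this momentum gives

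$$F_*\ge RT\,\frac{[1-O(\sqrt{n/N})]^2}{1+\pi^2/(\lambda^2RT)},$$

which completes the proof of Eq. (13).

### 4. Time-dependent signals

In the upper bound, we let $S$ depend on time. In the linear term, we let $w_j$ follow $f_j(t)$, with $\lambda$ fixed by the largest value of $|z|$.

In the Heisenberg term, we change the code on short intervals. At each change, a unitary maps the pointer state $(\sqrt{p_+},\sqrt{p_-})$ and its complement $(\sqrt{p_-},-\sqrt{p_+})$ to those of the new code. The increments (B1) of $\sqrt F$ then add.

## Appendix D: Optimal sensitivity in the thermodynamic limit

Let $|m\rangle$ be the number states of $\chi$ in one cell, so that $|0\rangle$ is the coherent condensate. With $q=1/\nu+2/(9\nu^2)$, we have $\eta=q/(1+q)$.

Define $o=\chi-(1-\eta)\ell$ and $\langle y|=\langle0|o$. The nonzero components of $y$ are

$$y_1=\eta,\qquad y_2=-(1-\eta)\sqrt{2/\nu},\qquad y_3=-(1-\eta)\sqrt6/(3\nu).$$

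Since $(1-\eta)q=\eta$, they satisfy

$$\sum_m\frac{y_m^2}{m}=\eta,\qquad\sum_m\langle0|\ell|m\rangle\frac{y_m}m=0 .\tag{D1}$$

### 1. Upper bound

Choose $s_j=(1-\eta)\sqrt\nu\,V_j$ and $h=0$. The last term of Eq. (7) is then at most $2\mathcal V\sqrt{\nu T/\gamma}$. Up to a constant,

$$W=\sqrt\nu\sum_jV_j(o_j+o_j^\dagger)+\sum_jV_j\chi_j^\dagger\chi_j .$$

Write $o=|0\rangle\langle y|+PoP$ with $P=1-|0\rangle\langle0|$. The terms $PoP$, their adjoints and $\chi^\dagger\chi$ act only on excited cells and preserve the set of such cells. There are at most $\mathcal N$ of them, and each contributes $O(\mathcal N^{3/2})$. By Eq. (5), these terms add $O(n^{5/2})$ to $\Delta W$, independently of $M$. This is negligible against $\mathcal V\propto\sqrt M$.

It remains to bound $\Omega=\sum_jV_j|0\rangle\langle y|_j$. By the Cauchy-Schwarz inequality and Eq. (D1), $|y\rangle\langle y|\le\eta\chi^\dagger\chi$ and $\|y\|^2\le3\eta$. Hence

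$$\Omega^\dagger\Omega\le\mathcal V^2\sum_j|y\rangle\langle y|_j\le\eta\mathcal V^2\mathcal N,\qquad[\Omega,\Omega^\dagger]\le3\eta\mathcal V^2 .$$

It follows that $\Delta W\le2\mathcal V\sqrt{\nu\eta(n+3)}+o(\mathcal V)$. Equation (7) now gives the upper bound in Eq. (23).

### 2. Lower bound

Let $|d\rangle=\eta^{-1/2}\sum_m(y_m/m)|m\rangle$. By Eq. (D1),

$$\langle d|\chi^\dagger\chi|d\rangle=1,\qquad\langle0|\ell|d\rangle=0,\qquad\langle0|\chi|d\rangle=\sqrt\eta .$$

We take two words with equal weights,

$$|\Phi_\pm\rangle\propto\bigotimes_j\big(|0\rangle\pm\epsilon_j|d\rangle\big),\qquad\epsilon_j=\sqrt{n-2}\,V_j/\mathcal V .$$

Since $\ell|0\rangle=0$ and $\langle0|\ell|d\rangle=0$, neither $\langle\ell_j\rangle$ nor $\langle\ell_j^\dagger\ell_j\rangle$ depends on the sign. Expectation values in different cells factorize. Equation (8) therefore holds exactly, with $w_j=0$.

The number $\mathcal N$ is a sum of independent variables with values in $\{0,1,2,3\}$, and its mean is at most $n-2$. Hence

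$$\langle\mathcal N^2\rangle\le(n-2)^2+3(n-2)<n^2,\qquad\langle\mathcal N^6\rangle\le(n+13)^6,$$

so Eq. (5) holds for large $B$. Finally,

$$\langle G\rangle_+-\langle G\rangle_-=4\sqrt{\nu\eta}\sum_j\frac{V_j\epsilon_j}{1+\epsilon_j^2\|d\|^2}=4\mathcal V\sqrt{\nu\eta(n-2)}\,[1+o(1)] .$$

Equation (B1) gives the lower bound in Eq. (23). The lossless value $F_0$ follows from the same two arguments with $S=0$, $o=\chi$ and $|d\rangle=|1\rangle$.
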